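\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\lb}{\mathfrak{b}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\lu}{\mathfrak{u}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\Ul}{\mathsf{U}}
\newcommand{\ul}{\mathsf{u}}
\newcommand{\zl}{\mathsf{z}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\Pg}{\mathcal{P}}
\newcommand{\Qg}{\mathcal{Q}}
\newcommand{\Ox}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Nt}{\widetilde{\mathcal{N}}}
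\newcommand{\Wt}{\widetilde{W}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\hSt}{\widehat{\mathrm{St}}}
\newcommand{\lf}{\mathrm{lf}}
\newcommand{\DG}{D^b_{\mathrm{DG}}(\mathrm{Coh}\,\cS)}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sh}{sh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{The center of small quantum groups:\\ a direct proof for singular blocks}
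\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a direct proof of the theorem of Lachowska and Qi which describes the derived category and the Hochschild cohomology of a singular block of the small quantum group in terms of the parabolic Springer resolution. The equivalence is given by an explicit bar complex. Its full faithfulness comes down to the Weyl character formula and the acyclicity lemma of commutative algebra. No differential operators, translation functors or reduction to positive characteristic are used, and the regular case is not assumed.
\end{abstract}

\section{Introduction}

Let $\ul=\ul_q(\g)$ be Lusztig's small quantum group for a simple Lie algebra $\g$ and a root of unity $q$ of odd order $l$. Write $\Pg$ for the weight lattice and $W$ for the Weyl group. Each orbit of the dot action of $W$ on $\Pg/l\Pg$ determines a block of $\ul$. Suppose that the class of a weight $\lambda$ has as its stabilizer the Weyl group $W_P$ of a parabolic subgroup $P\subset G$. Lachowska and Qi \cite[Theorem 2.1, Corollary 2.2]{LQ} identified the derived category of the block $\ul^\lambda$ with a category of sheaves on $\Nt_P=T^*(G/P)$, and obtained for its center the formula
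\[
\zl^\lambda\cong\bigoplus_{i+j+k=0}\mH^i(\Nt_P,\wedge^jT\Nt_P)^k ,
\]
on which their computations are based. The regular case $P=B$ is due to Bezrukavnikov and Lachowska \cite{BL}. Our aim is to prove these results starting from the basic representation theory of quantum groups.

Two approaches are known. The one in \cite{LQ} quotes the localization theorem of Backelin and Kremnizer \cite{BK} and a singular version of it. These rest on sheaves of quantum differential operators and on the modular theory of \cite{BMR1,BMR2}; see also \cite{Ta}. The one in \cite{BL} quotes the formality and induction theorems of Arkhipov, Bezrukavnikov and Ginzburg \cite{ABG}. The induction theorem is proved with wall-crossing functors (see also \cite{HKS}). Achar and Riche \cite{AR} extended this approach to singular blocks of reductive groups in positive characteristic, by showing that translation functors correspond to geometric functors and then matching exotic sheaves with Weyl modules.

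In both approaches the hard point is full faithfulness. We reduce it to one statement about Weyl modules of large highest weight congruent to $\lambda$ modulo $l$: in their cohomology over a suitable form of $U_q(\n)$, only the highest weight line has weight congruent to $\lambda$. Weyl's formula says that this is true for the Euler characteristic, so we only have to exclude cancellation. For this we compute the cohomology by a complex of vector bundles on $G/P$. Near a Schubert cell, the length of the complex is at most the codimension of the cell. The acyclicity lemma then leaves a single homology group, and the Euler characteristic determines it.

We have not found this argument in the literature, but several ingredients are borrowed. Comparing the length of a complex with the codimension of its support is the method of Bridgeland, King and Reid \cite{BKR}. Bundles of baby Verma modules on flag varieties are well known; see \cite{NP}. The DG algebra in Section \ref{sec-functor} is a version of those in \cite{ABG,AR}, and the Steinberg module of the Levi subgroup and the generation argument are used as in \cite{AR}. The functor $\Theta$ is a parabolic variant of Frobenius contraction \cite{GK}. The passage from the big to the small quantum group follows \cite{AG,BL}.

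Section \ref{sec-blocks} lists the facts that we quote and states the results, Theorem \ref{thm-main} and Corollary \ref{cor-main}. Section \ref{sec-weyl} proves the statement about Weyl modules, Proposition \ref{prop-key}. In Section \ref{sec-functor} we write down the functor and finish the proofs. The wording of \cite[Theorem 2.1]{LQ} needs care at two points: the sheaves are differential graded, as in the derivation given there, and the stabilizer must be taken modulo $l$. Section \ref{sec-comments} explains why both are forced.

\section{Singular blocks and the parabolic Springer resolution}\label{sec-blocks}

Throughout, $G$ is a simply connected almost simple complex group with Lie algebra $\g$. We fix a maximal torus $H$, the Borel subgroup $B$ of the positive roots $\Phi^+$, and a parabolic subgroup $P\supset B$, and put $r=|\Phi^+|$. Write $\p=\lv\oplus\n_P$, and let $\lu_P$ be the opposite nilradical. The Levi subalgebra $\lv$ has simple roots $\alpha_i$ ($i\in J$), positive roots $\Phi_P^+$, and Weyl group $W_P$ with longest element $w_P$. As usual $w\cdot\mu=w(\mu+\rho)-\rho$ and $\Wt=W\ltimes l\Pg$. The dominant and the $l$-restricted dominant weights form the sets $\Pg^+$ and $\Pg_l$.

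Let $X=G/P$, with base point $x_0$, and $\Nt_P=T^*X=G\times_P\n_P$. The group $\C^*$ acts on $\Nt_P$ so that fiberwise linear functions have weight $2$. Let $V(\mu)$ be the simple $G$-module of highest weight $\mu$, and let $\nu=\sum_{i\notin J}\omega_i$, a sum of fundamental weights. Then $X\subset\mathbb{P}(V(\nu))$ and $\Ox(-n)=G\times_P\C_{n\nu}$.

The order $l$ of $q\in\C$ is odd, greater than the Coxeter number, and prime to $3$ in type $G_2$. It need not be prime.

\subsection{Quantum groups at a root of unity}

\paragraph{The big and the small quantum group.}
We use the coproduct, the left adjoint action and the braid operators $T_i$ of \cite{Ja}. Thus the coproduct of $E_i$ is $E_i\otimes1+K_i\otimes E_i$, and that of $F_i$ is $F_i\otimes K_i^{-1}+1\otimes F_i$. Let $\Ul$ be Lusztig's algebra with divided powers at $q$, with $K_i^l=1$, and let $\ul=\ul^-\ul^0\ul^+$ be the subalgebra generated by the $E_i,F_i,K_i$. The characters of $\ul^0$ form the group $\Pg/l\Pg$. We write $\Ul(\p)$, $\ul(\p)$, $\ul(\lv)$ and so on for the standard subalgebras, all containing the full Cartan part. Modules over $\Ul$ and $\Ul(\p)$ are $\Pg$-graded weight modules. The symbols $\Rep$ and $\Rep^\lf$ denote finite-dimensional and locally finite modules. If $N$ is $\Pg$-graded, $N_{[\mu]}$ is the sum of its weight spaces with weights in $\mu+l\Pg$.

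The subalgebra $\ul(\p)$ is normal in $\Ul(\p)$. Pullback $V\mapsto V^{[1]}$ along the Frobenius map $\Fr$ identifies rational $P$-modules with locally finite $\Ul(\p)$-modules on which $\ul(\p)$ acts trivially \cite[\S8]{Lu1}. If $\ul(\p)$ acts trivially on $V'$, the coproduct formulas show that the ordinary flip $V'\otimes M\to M\otimes V'$ is $\Ul(\p)$-linear, and that $x\in\ul(\p)$ acts on $V'\otimes M$ as $1\otimes x$.

We quote the following from \cite{APW1,APW2,AW,An}; for Kempf's theorem see also \cite{RH}, and for (R4) see also \cite{AG}.
\begin{itemize}
\item[(R1)] The simple $\Ul$-modules are $L(\mu_0+l\mu_1)=L(\mu_0)\otimes V(\mu_1)^{[1]}$, with $\mu_0\in\Pg_l$ and $\mu_1\in\Pg^+$. The $L(\mu_0)$ restrict to the simple $\ul$-modules. The Steinberg module $\St_G=L((l-1)\rho)$ is projective over $\ul$, and is free over $\ul^-$ (resp.\ $\ul^+$) on its highest (resp.\ lowest) weight vector. The same holds for $\lv$.
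\item[(R2)] The Weyl module $\Delta(\mu)$ is the universal finite-dimensional module with highest weight $\mu\in\Pg^+$, and its character is given by Weyl's formula. Restriction from $D^b\Rep(\Ul)$ to $D^b\Rep(\Ul(\p))$ has the left adjoint $\bI_P(N)=(R\Ind N^*)^*$. By Kempf vanishing, $\bI_B(\C_\mu)=\Delta(\mu)$ for $\mu\in\Pg^+$. Likewise, the left adjoint of restriction from $\Ul(\p)$ to $\Ul(\lb)$ sends an $\lv$-dominant character to the Weyl module of $\lv$.
\item[(R3)] (Strong linkage, \cite[\S3]{An}.) Let $\mu\in\Pg^+$ and $w\in W$. Then $L(\mu)$ occurs exactly once in the total cohomology of $\bI_B(\C_{w\cdot\mu})$. The other composition factors are of the form $L(\mu')$ with $\mu'<\mu$ and $\mu'\in\Wt\cdot\mu$.
\item[(R4)] The right adjoint $M\mapsto\widetilde M$ of restriction from $\Rep^\lf(\Ul)$ to $\ul$-modules is exact, and $\widetilde\C=\C[G]^{[1]}$. Thus $\widetilde M$ is a $\C[G]^{[1]}$-module in $\Rep^\lf(\Ul)$. If $M$ is a $\Ul$-module, then $\widetilde M=\C[G]^{[1]}\otimes M$.
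\end{itemize}
The block $\Rep(\ul)^\lambda=\Rep(\ul^\lambda)$ is the direct summand of $\Rep(\ul)$ whose simple objects are the $L(\mu)$ with $\mu\in\Pg_l\cap\Wt\cdot\lambda$.

\paragraph{The De Concini--Kac algebra.}
Let $\cA$ be the local ring of $\C[v]$ at $v=q$. Let $\fU^+_\cA$ be the $\cA$-subalgebra of the generic quantum group generated by the $E_i$, and $\fU^+$ its specialization at $q$. A reduced word $s_{i_1}\cdots s_{i_r}$ for the longest element of $W$ gives root vectors $E_{\beta_k}=T_{i_1}\cdots T_{i_{k-1}}E_{i_k}$. Their ordered monomials, in either order, form a basis of $\fU^+$. The $E_\beta^l$ are central, and $\ul^+$ is the quotient by the ideal they generate. The subalgebra generated by $E_{\beta_1},\dots,E_{\beta_k}$ is an Ore extension, in the variable $E_{\beta_k}$, of the one generated by $E_{\beta_1},\dots,E_{\beta_{k-1}}$. See \cite{DP} for these facts.

For each $w\in W$ fix such a word beginning with a reduced word for $w$, and set
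\[
\Phi_w=\{\beta_1,\dots,\beta_{\ell(w)}\},\qquad \fU_w=\fU^+/(E_\beta^l:\beta\in\Phi_w).
\]
The $E_\beta$ with $\beta\in\Phi_w$ generate a subalgebra $\ul_w\subset\fU_w$. It embeds in $\ul^+$, and $\ul$ is free over it. Since $T_i^{-1}E_i=-K_i^{-1}F_i$ and the word is reduced, we have
\begin{equation}\label{eqn-twist}
T_w^{-1}(\ul_w)\subset\ul^-\ul^0 .
\end{equation}

For $w=w_P$ we have $\Phi_w=\Phi_P^+$. Let $\fD\subset\fU^+$ be generated by the remaining root vectors $E_\beta$, $\beta\in\Phi^+\setminus\Phi_P^+$. It is free over the central polynomial subalgebra $Z$ generated by their $l$th powers. If $\m\subset Z$ is the augmentation ideal, then $\fD/\m\fD$ is a subalgebra $\ul(\n_P)\subset\ul^+$. We quote one more fact \cite[Chapter 2]{BNPP}, which is stated there for the negative roots; for $P=B$ see also \cite{ABG}.
\begin{itemize}
\item[(R5)] The adjoint action of Lusztig's $\cA$-form of $\Ul(\p)$ preserves the $\cA$-form of $\fD$. Hence $\fD$ is a $\Ul(\p)$-module algebra, and $\fD\to\Ul(\p)$ is equivariant. The subalgebra $Z$ is $\Ul(\p)$-stable, and $\ul(\p)$ acts trivially on it.
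\end{itemize}

\begin{lemma}\label{lem-cotangent}
There is an isomorphism of $\Ul(\p)$-modules $\m/\m^2\cong\n_P^{[1]}$.
\end{lemma}
\begin{proof}
Lift $z\in\m$ to $\tilde z$ in the augmentation ideal of the $\cA$-form of $\fD$. As $z$ vanishes in $\ul$, the element $\tilde z/(v-q)$ lies in Lusztig's form. Specialize it and apply $\Fr$, obtaining $\partial z\in U(\g)$. Since $\Fr$ kills the augmentation ideal of $\ul$, the map $\partial$ does not depend on the lift and vanishes on $\m^2$. It commutes with the adjoint actions. Finally $\partial(E_\beta^l)$ is a nonzero multiple of $\Fr(E_\beta^{(l)})$, which is a root vector of $\g$ \cite[\S8]{Lu1}.
\end{proof}

\subsection{Geometric description of the blocks}

\paragraph{Differential graded sheaves.}
Let $\cS=S^\bullet(TX[-2])$, a sheaf of DG algebras on $X$ with zero differential. It is the structure sheaf of $\Nt_P$ with the $\C^*$-weight regarded as cohomological degree. Let $D(\cS)$ be the derived category of quasi-coherent DG $\cS$-modules, and $\DG$ the full subcategory of objects with finitely generated cohomology. Adding the weight to the cohomological degree defines a functor
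\[
\sh:D^b(\mathrm{Coh}_{\C^*}\Nt_P)\lra\DG .
\]
We normalize the weight shift by $\cF\langle k\rangle_j=\cF_{j+k}$, so that $\sh(\cF\langle k\rangle)\cong\sh(\cF)[k]$.

\begin{lemma}\label{lem-shear}
For any $n_0$, the objects $\cS(-n)$ with $n\geq n_0$ generate $\DG$ as a thick subcategory. Moreover, $\sh$ induces isomorphisms
\begin{equation}\label{eqn-shear}
\bigoplus_{k}\Hom(\cF,\cF'\langle k\rangle[-k])\cong\Hom(\sh\cF,\sh\cF').
\end{equation}
The same holds for any smooth projective variety in place of $X$.
\end{lemma}
\begin{proof}
Over an affine open set, $\cS$ is a noetherian graded ring of finite global dimension. So $\DG$ consists of the locally perfect objects of $D(\cS)$, which are the compact ones. The $\cS(-n)$ are compact generators, and the first claim follows from \cite[Theorem 2.1]{Ne}. For $\cF=\Ox_{\Nt_P}(-n)$, both sides of \eqref{eqn-shear} are the same hypercohomology group. These sheaves and their weight shifts generate $D^b(\mathrm{Coh}_{\C^*}\Nt_P)$ as a thick subcategory.
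\end{proof}

\paragraph{The main result.}
We consider a weight $\lambda$ such that
\begin{equation}\label{eqn-stab}
\{w\in W:\ w\cdot\lambda\in\lambda+l\Pg\}=W_P .
\end{equation}

\begin{theorem}\label{thm-main}
Let $\lambda$ and $P$ satisfy \eqref{eqn-stab}. There is an equivalence of triangulated categories, induced by a DG functor,
\[
\Loc:D^b(\Rep(\ul)^\lambda)\stackrel{\sim}{\lra}\DG .
\]
The functor $\Loc^{-1}\circ\sh:D^b(\mathrm{Coh}_{\C^*}\Nt_P)\to D^b(\Rep(\ul)^\lambda)$ takes $\langle1\rangle$ to $[1]$ and induces isomorphisms as in \eqref{eqn-shear}. Its image generates the target as a triangulated category.
\end{theorem}

\begin{corollary}\label{cor-main}
Under the same assumption there is an isomorphism of graded algebras
\[
\HH^\star(\ul^\lambda)\cong\bigoplus_{i+j+k=\star}\mH^i(\Nt_P,\wedge^jT\Nt_P)^k,
\]
where $k$ is the $\C^*$-weight. In degree zero it describes the center $\zl^\lambda$.
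\end{corollary}

Both the block and condition \eqref{eqn-stab} depend only on $\lambda$ modulo $l\Pg$. From now on we therefore take $\lambda\in\Pg_l$, so that $\langle\lambda,\check\alpha_i\rangle=l-1$ for $i\in J$.

\section{Homology of Weyl modules}\label{sec-weyl}

Put $\lambda_n=\lambda+ln\nu$ and $\Delta_n=\Delta(\lambda_n)$ for $n\geq0$. In this section dual spaces are right modules by transposition. For a finite-dimensional graded right $\ul^+$-module $N$ we abbreviate $\Tor^w_i(N)=\Tor_i^{\fU_w}(N,\C)$. The section is devoted to the following result.

\begin{proposition}\label{prop-key}
For $n\gg0$, the space $\Tor^{w_P}_\bullet(\Delta_n^*)_{[-\lambda]}$ is one-dimensional and lies in degree $0$. Dually, $\Ext^\bullet_{\fU_{w_P}}(\C,\Delta_n)_{[\lambda]}$ is the highest weight line.
\end{proposition}

\begin{example}
Let $\g=\mathfrak{sl}_2$ and $0\leq\lambda\leq l-2$. Then $P=B$, and the Ext groups are those of the algebra $\C[E]$. If $v$ is the highest weight vector of $\Delta_n$, then $EF^{(a)}v=[\lambda_n+1-a]F^{(a-1)}v$. So $\Ext^0$ and $\Ext^1$ grow with $n$. However, apart from $v$, all their weights are congruent to $-\lambda-2$ modulo $l$.
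\end{example}

\subsection{Two lemmas}

Computing with a graded free resolution of $\C$ gives the Euler characteristic
\begin{equation}\label{eqn-euler}
\sum_i(-1)^i\ch\Tor_i^w(N)=\frac{\ch N}{\ch\fU_w}
=\ch N\cdot\frac{\prod_{\alpha\in\Phi^+}(1-e^\alpha)}{\prod_{\beta\in\Phi_w}(1-e^{l\beta})}.
\end{equation}

\begin{lemma}\label{lem-tor}
\begin{enumerate}
\item[(i)] Whether $\Tor_\bullet^w(N)_{[-\lambda]}$ vanishes does not depend on $w$.
\item[(ii)] If $N$ is projective over $\ul_w$, then $\Tor_i^w(N)=0$ for $i>r-\ell(w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The $E_\beta^l$ with $\beta\in\Phi_w$ form a central regular sequence in $\fU^+$. Let $A$ be their span. By the Koszul resolution, the change of rings spectral sequence reads
\[
\Tor_i^w(N)\otimes\wedge^jA\ \Longrightarrow\ \Tor_{i+j}^{\fU^+}(N,\C).
\]
The weights of $A$ lie in $l\Pg$, so we may take the $[-\lambda]$-parts. If the resulting second page is nonzero, its term of lowest total degree survives.

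(ii) The algebra $\fU_w$ is obtained from $\ul_w$ by $r-\ell(w)$ Ore extensions. The projective dimension of a module over an Ore extension exceeds that over the base ring by at most one \cite[\S7.5]{MR}.
\end{proof}

Next we realize the $\Delta_n^*$ as sections of one vector bundle. In the rest of this section $H$ acts on $X$ through $t\mapsto t^l$. Let $X_e\cong\exp\lu_P$ be the open cell around $x_0$, and $X_w=wX_e$.

\begin{lemma}\label{lem-bundle}
There is an $H$-equivariant vector bundle $\cM$ on $X$ with an $\Ox_X$-linear right action of $\ul$, compatible with weights, such that:
\begin{enumerate}
\item[(i)] $\Gamma(X,\cM(n))=\Delta_n^*$ for $n\gg0$;
\item[(ii)] the fiber $\cM_{wx_0}$ is projective over $\ul_w$, and its character is
\[
e^{-w\lambda}\prod_{\alpha\in\Phi^+}\frac{1-e^{lw\alpha}}{1-e^{w\alpha}} .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By the universal property of Weyl modules, there are $\Ul$-linear maps
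\begin{equation}\label{eqn-coaction}
\Delta_{m+n}\lra V(m\nu)^{[1]}\otimes\Delta_n
\end{equation}
matching the highest weight vectors. Their transposes make $\mathbf M=\bigoplus_n\Delta_n^*$ a graded module over the homogeneous coordinate ring $\bigoplus_mV(m\nu)^*$ of $X$. This structure commutes with the action of $\ul$. Let $\cM$ be the associated sheaf.

\emph{The open cell.} Composing \eqref{eqn-coaction} with the projection onto the highest weight line of $V(\nu)$ gives $\Ul^-$-linear surjections $\Delta_{n+1}\to\Delta_n$. The graded dual of $\cM(X_e)$ is their inverse limit $\Delta_\infty$, taken weight by weight, with the highest weight vector $v$ placed in weight $\lambda$. Only the terms with $w\in W_P$ in Weyl's formula survive in the limit. The denominator formula for $\lv$ gives
\begin{equation}\label{eqn-denominator}
\sum_{w\in W_P}(-1)^{\ell(w)}e^{w\cdot\lambda_n}=e^{\lambda_n}\prod_{\beta\in\Phi_P^+}(1-e^{-l\beta}),
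\end{equation}
so that $\ch\Delta_\infty=e^\lambda\prod_{\Phi_P^+}(1-e^{-l\beta})\big/\prod_{\Phi^+}(1-e^{-\alpha})$.

Let $Y=\ul^-v\subset\Delta_\infty$, a $\ul$-submodule. For $n\geq1$, the map $\Delta_n\to\Delta(\lambda_n-(l-1)\rho)\otimes\St_G$ yields in the same way a $\Ul^-$-linear surjection $\Delta_n\to\St_G$. Hence $Y$ is free of rank one over $\ul^-$, and
\begin{equation}\label{eqn-count}
\ch\Delta_\infty=\ch U(\lu_P)^{[1]}\cdot\ch Y .
\end{equation}

The graded dual of $\C[X_e]$ is the coalgebra $U(\lu_P)$. The limit of \eqref{eqn-coaction} is its coaction $c:\Delta_\infty\to U(\lu_P)\otimes\Delta_\infty$, and $c(y)=1\otimes y$ for $y\in Y$. Write each root vector $f_\beta\in\lu_P$ as an iterated commutator of Chevalley generators $f_i$, and let $\tilde f_\beta$ be the same commutator of the $F_i^{(l)}$. On $V^{[1]}\otimes M$ the element $F_i^{(l)}$ acts as $f_i\otimes1+1\otimes F_i^{(l)}$, so $c\circ\tilde f_\beta=(f_\beta\otimes1+1\otimes\tilde f_\beta)\circ c$. It follows that the map defined on ordered monomials by
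\[
U(\lu_P)\otimes Y\lra\Delta_\infty,\qquad \textstyle\prod f_\beta^{a_\beta}\otimes y\mapsto\prod\tilde f_\beta^{a_\beta}\,y,
\]
is a map of comodules. It is injective on the socle $1\otimes Y$, hence injective, and it is bijective by \eqref{eqn-count}. So $\cM$ is free over $X_e$, with fiber $Y^*$ at $x_0$.

\emph{The other charts.} Lusztig's operators $T_w$ on finite-dimensional $\Ul$-modules commute with homomorphisms, move weights by $w$, and satisfy $T_w(xm)=T_w(x)T_w(m)$. On $V^{[1]}\otimes M$ they act as $T_w\otimes T_w$. Indeed, by \cite[5.3.4]{Lu2}, $T_i$ and $T_i\otimes T_i$ differ by a factor $1+\sum_{a>0}c_aF_i^{(a)}\otimes E_i^{(a)}$. Here $c_a$ vanishes at $q$ for $a\geq l$, while $F_i^{(a)}$ kills $V^{[1]}$ for $0<a<l$.

Thus $T_w$ induces an automorphism of $X$ that lifts to $\cM$. It carries $X_e$ and $x_0$ to $X_w$ and $wx_0$, since $X_w$ is the nonvanishing locus of the coordinate dual to the weight line $V(\nu)_{w\nu}$. The $X_w$ cover $X$, so $\cM$ is a vector bundle. Its fiber at $wx_0$ is $Y^*$, with weights moved by $w$ and with $x\in\ul$ acting as $T_w^{-1}(x)$. This gives the character in (ii).

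The module $Y$ is projective over the Hopf algebra $\ul^-\ul^0$, hence so is $Y^*$. Thus, over $\ul^-\ul^0$, the module $Y^*$ is a direct summand of a free $\ul$-module. Since $\ul$ is free over $T_w^{-1}(\ul_w)$, the projectivity in (ii) follows from \eqref{eqn-twist}.

\emph{Sections.} The maps $\Delta_n^*\to\cM(X_e)$ are injective. So $\mathbf M$ embeds in the finitely generated module $\bigoplus_{n\geq0}\Gamma(X,\cM(n))$, and is itself finitely generated. Now (i) is Serre's theorem.
\end{proof}

\subsection{The acyclicity argument}

We use the acyclicity lemma \cite[Lemme 1.8]{PS} in the following form. \emph{Let $0\to F_c\to\dots\to F_0$ be a complex of finitely generated free modules over a polynomial ring. If its homology is supported in codimension at least $c$, then it has homology only in degree $0$.} (Apply the cited lemma at a minimal prime of the support of the higher homology.)

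\begin{proof}[Proof of Proposition \ref{prop-key}]
For $w\in W$ choose a resolution of $\C$ by finitely generated graded free $\fU_w$-modules. Tensor it with $\cM$ over $\fU_w$ and take the $[-\lambda]$-part. This gives a complex $\cE^w$ of $H$-equivariant vector bundles on $X$. Its fiber at a fixed point $y$ computes $\Tor^w_\bullet(\cM_y)_{[-\lambda]}$. Let $\Sigma$ be the set of fixed points at which this space is nonzero. By Lemma \ref{lem-tor}(i), $\Sigma$ does not depend on $w$.

The support of a homology sheaf of $\cE^w$ is closed and $H$-stable, and by Nakayama's lemma its fixed points lie in $\Sigma$. Every point of a Schubert cell $By$ has $y$ in the closure of its $H$-orbit. Hence
\begin{equation}\label{eqn-support}
\text{the homology of every }\cE^w\text{ is supported on }\bigcup_{y\in\Sigma}By .
\end{equation}

Suppose $\Sigma\neq\emptyset$, and take $y\in\Sigma$ whose cell has the smallest codimension $c$. Write $y=wx_0$ with $w$ the longest element of its coset $wW_P$, so that $c=r-\ell(w)$. The weights of the variables of the polynomial ring $\C[X_w]$ lie in an open half-space. So $\cE^w(X_w)$ is homotopy equivalent to a minimal complex, with terms
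\[
F_i=\C[X_w]\otimes\Tor_i^w(\cM_y)_{[-\lambda]} .
\]
By Lemmas \ref{lem-tor}(ii) and \ref{lem-bundle}(ii), $F_i=0$ for $i>c$. By \eqref{eqn-support}, the homology is supported in codimension at least $c$. The acyclicity lemma shows that $F_\bullet$ is a minimal resolution of its zeroth homology, which is nonzero because $y\in\Sigma$. Taking characters, we see that the Euler characteristic of $\Tor_\bullet^w(\cM_y)_{[-\lambda]}$ is nonzero.

On the other hand, $\prod_{\Phi^+}(1-e^{w\alpha})=\pm e^{w\rho-\rho}\prod_{\Phi^+}(1-e^\alpha)$. So \eqref{eqn-euler} and Lemma \ref{lem-bundle}(ii) give
\[
\sum_i(-1)^i\ch\Tor_i^w(\cM_y)=\pm e^{-w\cdot\lambda}\,
\frac{\prod_{\alpha\in\Phi^+}(1-e^{lw\alpha})}{\prod_{\beta\in\Phi_w}(1-e^{l\beta})} .
\]
All weights on the right lie in $-w\cdot\lambda+l\Pg$. Therefore $w\cdot\lambda\in\lambda+l\Pg$, and \eqref{eqn-stab} forces $y=x_0$ and $w=w_P$. Then $c=\dim X$, and so $\Sigma=\{x_0\}$.

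We conclude that $\cE^{w_P}$ has homology only in degree $0$, and that it is supported at $x_0$. (This holds trivially if $\Sigma=\emptyset$.) So the hypercohomology of $\cE^{w_P}(n)$ lies in degree $0$. The terms of $\cE^{w_P}$ are finite sums of direct summands of $\cM$. Hence for $n\gg0$ the hypercohomology is computed by the complex of global sections, and by Lemma \ref{lem-bundle}(i) it equals $\Tor^{w_P}_\bullet(\Delta_n^*)_{[-\lambda]}$.

It remains to find its dimension. By \eqref{eqn-euler} and Weyl's formula, its character is the $[-\lambda]$-part of
\[
\sum_{w\in W}(-1)^{\ell(w)}e^{-w\cdot\lambda_n}\Big/\prod_{\beta\in\Phi_P^+}(1-e^{l\beta}) .
\]
By \eqref{eqn-stab} only $w\in W_P$ contribute, and by \eqref{eqn-denominator} the result is $e^{-\lambda_n}$.
\end{proof}

\section{The functor and the equivalence}\label{sec-functor}

Let $\St$ be the simple $\Ul(\lv)$-module of highest weight $\lambda$, inflated to $\Ul(\p)$. It is a Steinberg module for $\lv$. By (R1) it is projective over $\ul(\lv)$, and equals $\ul(\lv)\otimes_{\ul(\lb\cap\lv)}\C_\lambda$. Our first task is to find a model of $R\Hom_{\ul(\p)}(\St,-)$ that carries a $P$-equivariant action of
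\[
S=S^\bullet(\n_P^*[-2]).
\]
We omit the superscript $[1]$ when no confusion can arise.

\subsection{A bar complex}

\paragraph{An exact functor.}
The weight $\chi=w_P\lambda+(l-1)\rho$ is orthogonal to the roots of $\lv$. So we may form the $\Ul(\p)$-module $\hSt=\St_G\otimes\C_\chi$. It is free over $\ul^+$ on its lowest weight vector, which has weight $w_P\lambda$. Hence $\hSt\cong\ul(\p)\otimes_{\ul(\lv)}\St$ over $\ul(\p)$, and the $\ul(\n_P)$-coinvariants of $\hSt$ form the $\Ul(\p)$-module $\St$. In particular $\hSt$ is projective over $\ul(\p)$. We obtain an exact functor
\[
\Theta=\Hom_{\ul(\p)}(\hSt,-):\Rep^\lf(\Ul(\p))\lra\Rep^\lf(P).
\]
As a vector space, $\Theta(N)=\Hom_{\ul(\lv)}(\St,N)$. Also $\Theta(V^{[1]}\otimes N)=V\otimes\Theta(N)$.

\paragraph{A DG algebra.}
Let $R=\bigoplus_{n\geq0}\m[1]^{\otimes n}\otimes\fD$ be the normalized bar complex computing $\C\otimes^{\mathbf L}_Z\fD$. As $Z$ is central in $\fD$, the shuffle product makes $R$ a DG algebra containing $\fD$. It is $\Ul(\p)$-equivariant by (R5), because the flips occurring in the product are $\Ul(\p)$-linear. Put $\Lambda=\wedge^\bullet(\m/\m^2)$, with generators in degree $-1$. There are equivariant maps of DG algebras
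\begin{equation}\label{eqn-roof}
\ul(\n_P)\stackrel{\sim}{\longleftarrow}R\lra R\otimes_\fD\C\stackrel{\sim}{\lra}\Lambda .
\end{equation}
The left one is a quasi-isomorphism because $\fD$ is free over $Z$. The right one is the Hochschild--Kostant--Rosenberg map $z_1\otimes\dots\otimes z_n\mapsto\frac1{n!}z_1\wedge\dots\wedge z_n$, a quasi-isomorphism because $Z$ is a polynomial ring.

Identify $\m/\m^2$ with $\n_P$ by Lemma \ref{lem-cotangent}. Let $\sK=\Lambda\otimes S^\vee$ be the Koszul resolution of the $\Lambda$-module $\C$. Here $S^\vee$ is the graded dual of $S$, and the differential is $\sum x_a\otimes\xi_a$ for dual bases of $\n_P$ and $\n_P^*$. It is a $P$-equivariant DG module over $\Lambda\otimes S$. We let $R$ act on it through \eqref{eqn-roof}.

\paragraph{The complex.}
Let $(A,N)$ be one of the pairs $(\ul(\n_P),\C)$, $(\fD,\C)$, $(R,\C)$, $(R,\Lambda)$, $(R,\sK)$, and let $\bar A$ be the augmentation ideal of $A$. Grade $\bigoplus_n\bar A[1]^{\otimes n}\otimes N$ by the sum of the coefficients of the $\alpha_i$, $i\notin J$, in the weights. This grading is nonnegative with finite-dimensional pieces, and $\Ul(\p)$ does not lower it. So the graded dual is a locally finite $\Ul(\p)$-module. We choose the dual for which the evaluation $N'\otimes N'^\vee\to\C$ is $\Ul(\p)$-linear. For $M\in\Rep^\lf(\Ul(\p))$ put
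\[
C(A;N,M)=\Big(\bigoplus_{n\geq0}\bar A[1]^{\otimes n}\otimes N\Big)^{\!\vee}\otimes M ,
\]
with the usual differential of the bar complex for $\Ext_A(N,M)$, where $A$ acts on $M$ through $\ul(\n_P)$. The action map $A\otimes M\to M$ is $\Ul(\p)$-linear, by the definition of the adjoint action. So this is a complex in $\Rep^\lf(\Ul(\p))$, and it lies in degrees $\geq0$.

For finite-dimensional $M$ the complex is graded dual to the bar complex for $\Tor^A(M^*,N)$, and it commutes with direct limits in $M$. Therefore \eqref{eqn-roof}, the quasi-isomorphism $\sK\to\C$, and the freeness of $R$ over $\fD$ give equivariant quasi-isomorphisms
\begin{equation}\label{eqn-qis}
C(\ul(\n_P);\C,M)\stackrel{\sim}{\lra}C(R;\sK,M),\qquad C(R;\Lambda,M)\stackrel{\sim}{\lra}C(\fD;\C,M).
\end{equation}

Define
\[
\sF(M)=\Theta\,C(R;\sK,M).
\]
The action of $S$ on $\sK$ makes this a $P$-equivariant DG $S$-module. Each term of $\sF(M)$ is exact in $M$. So $\sF$ extends to a DG functor on bounded below complexes which preserves quasi-isomorphisms. Moreover $\sF(V^{[1]}\otimes M)=V\otimes\sF(M)$, compatibly with tensor products of rational $P$-modules $V$.

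\begin{proposition}\label{prop-F}
\begin{enumerate}
\item[(i)] There is a natural isomorphism $\sF(M)\cong R\Hom_{\ul(\p)}(\St,M)$ in $D^+\Rep^\lf(P)$.
\item[(ii)] For $n\gg0$ there is a quasi-isomorphism of $P$-equivariant DG $S$-modules
\[
S\otimes\C_{n\nu}\lra\sF(\Delta_n).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
(i) For a module $M$, \eqref{eqn-qis} gives $\mH^i\sF(M)=\Theta\,\mH^i(\ul(\n_P),M)$. For $i=0$ this is $\Hom_{\ul(\p)}(\St,M)$, since $\St$ is the module of coinvariants of $\hSt$. It remains to check that the higher cohomology vanishes for injective $M$. Such an $M$ is a direct summand of $M\otimes\hSt\otimes\hSt^*$. The latter is injective over $\ul(\p)$, and so over $\ul(\n_P)$, because $\ul(\p)$ is free over $\ul(\n_P)$.

(ii) As a graded $S$-module, $\sF(\Delta_n)=S\otimes\Psi$, where
\[
\Psi=\sF(\Delta_n)/S^{>0}\sF(\Delta_n)=\Theta\,C(R;\Lambda,\Delta_n).
\]
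By \eqref{eqn-qis}, $\Psi$ has the same cohomology as the complex of graded homomorphisms
\[
\Theta\,C(\fD;\C,\Delta_n)=\Hom_{\ul(\lv)}(\bar\fD^{\otimes\bullet}\otimes\St,\Delta_n).
\]
Since $\St$ is projective over $\ul(\lv)$, the bar complex $\fD\otimes\bar\fD^{\otimes\bullet}\otimes\St$ is a projective resolution of $\St$ over the smash product $\fD\rtimes\ul(\lv)$. The PBW basis gives $\fD\rtimes\ul(\lb\cap\lv)=\fU_{w_P}\rtimes\ul^0$. Using Shapiro's lemma, we get
\[
\mH^\bullet(\Psi)=\Ext^\bullet_{\fD\rtimes\ul(\lv)}(\St,\Delta_n)
=\Ext^\bullet_{\fD\rtimes\ul(\lb\cap\lv)}(\C_\lambda,\Delta_n)
=\Ext^\bullet_{\fU_{w_P}}(\C,\Delta_n)_{[\lambda]} .
\]
By Proposition \ref{prop-key}, this is a line in degree $0$, of weight $n\nu$.

The complexes $\sF(\Delta_n)$ and $\Psi$ agree in degrees $\leq1$. So this line is a $P$-submodule $\C_{n\nu}$ of the cocycles of $\sF(\Delta_n)$. The resulting map $S\otimes\C_{n\nu}\to\sF(\Delta_n)$ is a quasi-isomorphism modulo $S^{>0}$, and hence on each quotient of the $S^{>0}$-adic filtration. That filtration is finite in each degree, and the claim follows.
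\end{proof}

\subsection{Proofs of the main results}

Let $M$ be a bounded complex in $\Rep(\ul)$. By (R4), $\sF(\widetilde M)$ is a $P$-equivariant DG module over $\C[G]\otimes S$. By descent along $G\to X$, this is the same thing as a quasi-coherent DG $\cS$-module. We define $\Loc(M)$ to be this module. Thus $\Loc$ is a DG functor which preserves quasi-isomorphisms.

\begin{proof}[Proof of Theorem \ref{thm-main}]
For $V\in D^b\Rep(P)$ put $\mathcal V=G\times_PV$ and $\sW(V)=\bI_P(\St\otimes V^{[1]})$. Let $V_P(\eta)$ be the simple $P$-module with $\lv$-dominant highest weight $\eta$. By (R1) and Weyl's dimension formula, $\St\otimes V_P(\eta)^{[1]}$ is the Weyl module of $\lv$ of highest weight $\lambda+l\eta$. So (R2) gives
\begin{equation}\label{eqn-W}
\sW(V_P(\eta))=\bI_B(\C_{\lambda+l\eta}),\qquad\text{and in particular}\qquad \sW(\C_{n\nu})=\Delta_n .
\end{equation}
Fix $n_0\geq0$ such that Proposition \ref{prop-F}(ii) holds for $n\geq n_0$. Since $\widetilde{\Delta}_n=\C[G]\otimes\Delta_n$, we have
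\begin{equation}\label{eqn-loc-weyl}
\Loc(\Delta_n)\cong\cS(-n)\qquad(n\geq n_0).
\end{equation}

\emph{Adjunction.} In the derived categories there are isomorphisms, natural in $M$,
\begin{equation}\label{eqn-adj}
\begin{aligned}
\Hom_\ul(\sW(V),M)&=\Hom_\Ul(\sW(V),\widetilde M)=\Hom_{\Ul(\p)}(\St\otimes V^{[1]},\widetilde M)\\
&=\Hom_P(V,\sF(\widetilde M))=\Hom_\cS(\cS\otimes\mathcal V,\Loc M).
\end{aligned}
\end{equation}
The first is (R4). The second is (R2), extended to locally finite modules by direct limits. The third is Proposition \ref{prop-F}(i), as $\Hom_{\ul(\p)}(\St,-)$ is right adjoint to the exact functor $\St\otimes(-)^{[1]}$. The fourth is descent.

\emph{Generation.} View $P$-modules as $G$-equivariant coherent sheaves on $X$. Each has a left resolution by modules $E\otimes\C_{n\nu}$ with $E\in\Rep(G)$ and $n\geq n_0$, and $\Ext_P^i=0$ for $i>\dim X$. So these modules generate $D^b\Rep(P)$ as a thick subcategory. By the tensor identity, $\sW(E\otimes\C_{n\nu})=E^{[1]}\otimes\Delta_n$, which is a direct sum of copies of $\Delta_n$ over $\ul$. Hence all $\sW(V)$ lie in the thick subcategory $\mathcal T\subset D^b\Rep(\ul)$ generated by the $\Delta_n$ with $n\geq n_0$. By (R1) and (R3), $\mathcal T\subset D^b(\Rep(\ul)^\lambda)$.

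Conversely, let $\mu\in\Pg^+\cap\Wt\cdot\lambda$, and choose $w\in W$ with $w\cdot\mu=\lambda+l\eta$. Multiplying $w$ by an element of $W_P$, we may assume that the regular weight $w(\mu+\rho)$ is $\lv$-dominant. Then $l(1+\langle\eta,\check\alpha_i\rangle)>0$ for $i\in J$, so $\eta$ is $\lv$-dominant. By \eqref{eqn-W}, (R3) and induction on $\mu$, the module $L(\mu)$ lies in the triangulated subcategory generated by the $\sW(V)$. Thus the $\sW(V)$ generate $D^b(\Rep(\ul)^\lambda)$ as a triangulated category, and $\mathcal T=D^b(\Rep(\ul)^\lambda)$.

\emph{The equivalence.} Take $V=\C_{n\nu}$ with $n\geq n_0$. By Yoneda's lemma, \eqref{eqn-adj} has the form $f\mapsto\Loc(f)\circ\epsilon$ for a nonzero morphism $\epsilon:\cS(-n)\to\Loc(\Delta_n)$. The degree zero endomorphisms of $\cS(-n)$ are scalars, so $\epsilon$ is invertible by \eqref{eqn-loc-weyl}. Hence $\Loc$ is bijective on $\Hom(\Delta_n,M)$ for all $M$, and so it is fully faithful on $\mathcal T$. As $\mathcal T$ is idempotent complete, its essential image is the thick subcategory generated by the $\cS(-n)$. By Lemma \ref{lem-shear} this is $\DG$.

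Finally, \eqref{eqn-adj} now shows that $\Loc\sW(V)\cong\cS\otimes\mathcal V$ for every $V$. These objects lie in the image of $\sh$, and we have seen that they generate. The other properties of $\Loc^{-1}\circ\sh$ are those of $\sh$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
Let $\cG$ be a finite sum of modules $\cS(-n)$ that generates $D(\cS)$, and put $A=R\End(\cG)$. The Hochschild cohomology ring of a DG algebra equals that of any full DG subcategory of its derived category containing the free module \cite[Theorem 4.4.1]{LV}. Applying this on both sides of Theorem \ref{thm-main}, we get $\HH^\star(\ul^\lambda)\cong\HH^\star(A)$.

Let $\delta$ denote the diagonal embedding, and $\cG^\vee$ the $\cS$-dual of $\cG$. The object $\cG\boxtimes\cG^\vee$ is a compact generator of $D(\cS\boxtimes\cS)$, with endomorphism algebra $A\otimes A^{\mathrm{op}}$. The corresponding equivalence takes $\delta_*\cS$ to the diagonal bimodule $A$. Together with Lemma \ref{lem-shear} for $X\times X$, this gives isomorphisms of algebras
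\[
\HH^\star(A)\cong\Ext^\star_{\cS\boxtimes\cS}(\delta_*\cS,\delta_*\cS)\cong
\bigoplus_{m+k=\star}\Ext^m_{\Nt_P\times\Nt_P}(\delta_*\Ox,\delta_*\Ox)^k .
\]
The regrading introduces no signs, since only even $k$ occur.

For a smooth complex variety $Y$, the Hochschild--Kostant--Rosenberg map twisted by the square root of the Todd class is an isomorphism of graded algebras $\bigoplus\mH^i(Y,\wedge^jTY)\to\Ext^\bullet_{Y\times Y}(\delta_*\Ox,\delta_*\Ox)$. This is Kontsevich's theorem, proved in \cite{CV}. The map is canonical, so for $Y=\Nt_P$ it preserves $\C^*$-weights.
\end{proof}

\subsection{Comments on the statement}\label{sec-comments}

\paragraph{The grading.}
In \cite[Theorem 2.1]{LQ} the geometric category is written $D^b(\mathrm{Coh}_{\C^*}\Nt_P)$, and the derivation preceding that theorem produces $\DG$. The ordinary equivariant derived category cannot be meant, because its Grothendieck group has infinite rank. Its relation to the block is the second part of Theorem \ref{thm-main}, which is the form used in \cite[Theorem 4]{BL}.

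\paragraph{The stabilizer.}
In \cite{LQ}, $l$ is prime, $\lambda$ lies in the closed fundamental alcove, and $W_P$ is the stabilizer of $\lambda$ in $W$. Let $\Qg$ be the root lattice. Since $l$ is prime to $|\Pg/\Qg|$, we have $\Qg\cap l\Pg=l\Qg$. So the left side of \eqref{eqn-stab} is the image in $W$ of the stabilizer of $\lambda$ in $W\ltimes l\Qg$. That stabilizer is generated by the reflections in the walls containing $\lambda$. Hence \eqref{eqn-stab} holds whenever $\lambda$ is not on the upper wall of the alcove.

If $\lambda$ is on the upper wall, the left side of \eqref{eqn-stab} is strictly larger than $W_P$, and the block has fewer than $|W/W_P|$ simple modules. But the Grothendieck group of $\DG$ has rank $|W/W_P|$, by Theorem \ref{thm-main} for the weight $-\sum_{i\in J}\omega_i$. So there is no equivalence with that choice of $P$. For instance, for $\mathfrak{sl}_3$ the weight $\lambda=l\omega_2-\rho$ gives the Steinberg block, although its stabilizer in $W$ has order $2$.

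These blocks are nevertheless covered by Theorem \ref{thm-main}. A prime $l$ greater than the Coxeter number is good. So, for any $\lambda$, the coroots $\check\alpha$ with $l\mid\langle\lambda+\rho,\check\alpha\rangle$ are all the coroots in their rational span, and they are $W$-conjugate to the coroots of a standard Levi subgroup. Thus for such $l$ every block has a label $\lambda$ that satisfies \eqref{eqn-stab} for some $P$.

\end{document}
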